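\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{\Large \bf Leptogenesis in the Zee-Babu model with a single additional real scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that one real singlet scalar, with no further charged field and no discrete symmetry, is enough for the Zee-Babu model to generate the baryon asymmetry of the universe. We calculate the $CP$ asymmetry of its three-body decay and bound the lepton number washout in closed form. For both neutrino mass hierarchies and arbitrary leptonic $CP$ phases, the baryon asymmetry can exceed the observed one by an order of magnitude within the present limits on lepton flavor violation. For the normal hierarchy this holds with a 15~TeV singlet and a 1.2~TeV doubly charged scalar, which can be sought at the LHC. A second real singlet can supply the dark matter.
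\end{abstract}

\maketitle

Oscillation experiments require neutrino masses. The Zee-Babu (ZB) model~\cite{ZB} produces them at two loops by adding only two charged singlet scalars, $h^+$ and $k^{++}$, to the standard model (SM). Their interactions are much faster than the cosmic expansion at temperatures near their masses, which is the main obstacle to leptogenesis~\cite{FY}. Chen, Geng and Zhuridov~\cite{CGZ} addressed it with the three-body decay mechanism of Hambye~\cite{Hambye}. They added two more doubly charged scalars, a neutral scalar and a $Z_2$ symmetry. This amounts to five real fields, and the lightest $Z_2$-odd state is a stable doubly charged particle. The later studies of baryogenesis in the ZB model that we know of concern the electroweak phase transition and the sphaleron energy~\cite{Phong}.

In this paper we obtain leptogenesis with the smallest possible addition, one real scalar $S$. No charged relic is left and no mass degeneracy is needed. The new observation is that the renormalizable coupling $Shhk^\dagger$ carries a physical phase relative to the ZB coupling $hhk^\dagger$, and that the decay of $S$ into Higgs pairs supplies the absorptive part. We also include the washout by the ZB interactions themselves, which is absent from the Boltzmann equations of Ref.~\cite{CGZ}.

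Several ingredients are known from other models. Late decays of a frozen-out particle were used in Refs.~\cite{CS,Racker}, and for a real scalar in the seesaw model in Ref.~\cite{CIY}. Real singlet decays generate scalar asymmetries in the two-doublet models of Refs.~\cite{Davidson,DR}, the second of which uses three-body decays. Ref.~\cite{AR} explains how a number-conserving decay channel evades the Nanopoulos-Weinberg theorem~\cite{NW}. We work at leading order in the couplings and use Boltzmann equations. The inequalities below are meant at that order.

\vspace{0.8cm}

The scalars of the model are given in Table~\ref{T1}.
\begin{table}[htb]
\caption{Scalar fields, with $Q=T_3+Y$ and lepton number $L$.}\label{T1}
\begin{tabular}{|c|c|c|}
\hline
Scalar & $SU(2)_L\times U(1)_Y$ & $L$\\
\hline
$\phi$ & $(2,1/2)$ & $0$\\
$h$ & $(1,1)$ & $-2$\\
$k$ & $(1,2)$ & $-2$\\
$S$ & $(1,0)$ & $0$\\
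\hline
\end{tabular}
\end{table}
After a shift of $S$ that removes its tadpole, the general renormalizable potential is
\begin{eqnarray}\label{V}
V&=&V_{\rm SM}+M_h^2|h|^2+M_k^2|k|^2+\mu\,(h^2k^\dagger+{\rm H.c.})\nonumber\\
&&+\lambda_h|h|^4+\lambda_k|k|^4+\lambda_{hk}|h|^2|k|^2+(\lambda_{\phi h}|h|^2+\lambda_{\phi k}|k|^2)|\phi|^2\nonumber\\
&&+\tfrac12S^2\left(M_S^2+\lambda_{\phi S}|\phi|^2+\lambda_{hS}|h|^2+\lambda_{kS}|k|^2\right)+\lambda_SS^4\nonumber\\
&&+S\left[A_\phi|\phi|^2+A_h|h|^2+A_k|k|^2+A_SS^2+(\xi h^2k^\dagger+{\rm H.c.})\right].
\end{eqnarray}
A rephasing of $k$ makes $\mu$ positive, after which the phase of $\xi$ cannot be removed. Only $\mu$ and $\xi$ violate $L$. We take
\begin{equation}
M_k<M_h,\qquad M_S>2M_h+M_k,
\end{equation}
and neglect the electroweak corrections to these masses. All $\lambda$'s are non-negative and $\lambda_{hk}>\mu^2/M_h^2$. Then $M_h^2-2\mu|k|+\lambda_{hk}|k|^2>0$, so $\mu$ does not lead to a charge-breaking vacuum.

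The couplings in the last line of Eq.~(\ref{V}) will be very small. This is stable under radiative corrections, since $S\to-S$ becomes a symmetry when they vanish. We choose $\xi$ purely imaginary. Without the $A$'s, the scalar sector then has a $CP$ symmetry under which $S$ is odd, so $\xi$ does not induce them. We can therefore take $A_h$, $A_k$ and $A_S$ to be a loop factor below $A_\phi$. Likewise we take $\lambda_{hS}$ and $\lambda_{kS}$ well below $\lambda_{\phi S}$, and $\lambda_S$ small.

The Yukawa couplings of the charged scalars are
\begin{equation}\label{LY}
{\cal L}_Y=f_{ab}\bar{\tilde L}_aL_b\,h+g_{ab}\bar\ell^c_{aR}\ell_{bR}\,k+{\rm H.c.},
\end{equation}
with $f$ antisymmetric and $g$ symmetric. With $f_0^2=\sum_{a<b}|f_{ab}|^2$, the leptonic widths are
\begin{equation}
\gamma_h\equiv\frac{\Gamma_h}{M_h}=\frac{f_0^2}{2\pi},\qquad
\gamma_k\equiv\frac{\Gamma_k}{M_k}=\frac1{8\pi}\sum_{a,b}|g_{ab}|^2 .
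\end{equation}
The neutrino mass matrix is that of the original model~\cite{ZBfit,HG},
\begin{equation}\label{Mnu}
M_{ab}=\zeta\sum_{c,d}f_{ac}m_cg^*_{cd}m_df_{bd},\qquad
\zeta=\frac{\mu\,\tilde I(r)}{48\pi^2M_h^2},\qquad r=\frac{M_k^2}{M_h^2}.
\end{equation}
Partial fractions reduce $\tilde I$ to the standard two-loop vacuum integrals~\cite{loop}, giving
\begin{eqnarray}
\frac{\pi^2}{3}\tilde I(r)&=&2\sqrt{r(4-r)}\;{\rm Cl}_2\!\left(2\arcsin\frac{\sqrt r}{2}\right)-r\left(\frac12\ln^2r+\frac{\pi^2}{6}\right)\nonumber\\
&&-2(1-r)\left[{\rm Li}_2(r)+\ln r\ln(1-r)-\frac{\pi^2}{6}\right].
\end{eqnarray}

Any mass matrix with one massless neutrino can be fitted exactly, along the lines of Ref.~\cite{ZBfit}. Let $u$ be its unit null vector. Then $|u_a|=|U_{a1}|$ for the normal hierarchy (NH) and $|u_a|=|U_{a3}|$ for the inverted one (IH), where $U$ is the lepton mixing matrix. We set $f_{ab}=f_0\epsilon_{abc}u_c$, $g_{ea}=0$ and
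\begin{equation}\label{fit}
g^*_{\mu\mu}=\frac{M_{\tau\tau}}{\zeta f_{\mu\tau}^2m_\mu^2},\qquad
g^*_{\mu\tau}=-\frac{M_{\mu\tau}}{\zeta f_{\mu\tau}^2m_\mu m_\tau},\qquad
g^*_{\tau\tau}=\frac{M_{\mu\mu}}{\zeta f_{\mu\tau}^2m_\tau^2}.
\end{equation}
The two sides of Eq.~(\ref{Mnu}) then agree in the $\mu\tau$ block, and both annihilate $u$. Since $u_e\neq0$, they agree in every entry.

We use $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$ and $0.43\le\sin^2\theta_{23}\le0.60$. The masses are $(m_2,m_3)=(8.7,\,50.3)$~meV for the NH and $m_1<m_2=50$~meV for the IH~\cite{NuFIT}. With $\bar m_a=\sum_im_i|U_{ai}|^2$, one has $|M_{aa}|\le\bar m_a$ and $|M_{\mu\tau}|\le(\bar m_\mu+\bar m_\tau)/2$. For either hierarchy and all Dirac and Majorana phases, this gives
\begin{equation}\label{Mbound}
|M_{\tau\tau}|\le32~{\rm meV},\qquad|M_{\mu\tau}|\le30~{\rm meV},\qquad|M_{\mu\mu}|\le34~{\rm meV}.
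\end{equation}

We now turn to the decays of $S$. At tree level the channels are $S\to\phi\phi^\dagger$ and $S\to h^\pm h^\pm k^{\mp\mp}$. Summed over charges, their widths are
\begin{equation}\label{widths}
\Gamma_2=\frac{A_\phi^2}{8\pi M_S},\qquad\Gamma_3=\frac{2|\xi|^2\Phi_3}{M_S},
\end{equation}
where $\Phi_3$ is the three-body phase space volume. We write $\Gamma_S=\Gamma_2+\Gamma_3$ and $b_n=\Gamma_n/\Gamma_S$.

By the $CP$ symmetry noted above, an asymmetry needs both $\xi$ and $A_\phi$. The one-loop diagrams linear in $A_\phi$ contain a Higgs bubble attached to $S$. It ends on a $\lambda_{\phi h}$ vertex, a $\lambda_{\phi k}$ vertex or a hypercharge boson. The last case vanishes, because a bubble of equal masses does not connect a scalar to a vector. The other two shift $A_h$ and $A_k$ by
\begin{equation}
\delta A_{h,k}=-\frac{A_\phi\lambda_{\phi h,\phi k}}{8\pi^2}B_0(M_S^2),\qquad{\rm Im}\,B_0=\pi,
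\end{equation}
where $B_0$ is the massless two-point function and both components of $\phi$ are counted. One of the two scalars so produced is virtual and splits through $\mu$. The amplitude for $S\to h^+(p_1)h^+(p_2)k^{--}(p_3)$ is therefore
\begin{equation}\label{amp}
{\cal M}=-2\left[\xi^*+c-i\,\frac{\mu A_\phi}{8\pi}F\right],\qquad
F=\frac{\lambda_{\phi h}}{s_{13}-M_h^2}+\frac{\lambda_{\phi h}}{s_{23}-M_h^2}+\frac{\lambda_{\phi k}}{s_{12}-M_k^2}.
\end{equation}
Here $s_{ij}=(p_i+p_j)^2$, and the real term $c$ collects $A_{h,k}$ and the dispersive parts. No denominator vanishes, since $s_{13},s_{23}\ge(M_h+M_k)^2$ and $s_{12}\ge4M_h^2$. The conjugate amplitude $\bar{\cal M}$ follows from $\xi^*\to\xi$, so that
\begin{equation}
|{\cal M}|^2-|\bar{\cal M}|^2=\frac2\pi\,\mu A_\phi F\,{\rm Im}\,\xi .
\end{equation}

The state $h^+h^+k^{--}$ has $B-L=2$. The scalars decay promptly through Eq.~(\ref{LY}), which conserves $B-L$. The competing mode $h\to k\ell\nu$ is of higher order, at the percent level. Including the factor $1/2$ for identical particles, the mean $B-L$ produced per decay is
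\begin{equation}\label{eps}
\epsilon=\frac{2}{\Gamma_S}\,\frac1{4M_S}\int d\Phi_3\left(|{\cal M}|^2-|\bar{\cal M}|^2\right)
=\frac{\mu A_\phi\,{\rm Im}\,\xi}{\pi M_S\Gamma_S}\int d\Phi_3\,F .
\end{equation}
We choose $A_\phi\,{\rm Im}\,\xi>0$. The relation $s_{12}+s_{13}+s_{23}=M_S^2+2M_h^2+M_k^2$ shows that the first two denominators in $F$ add up to at most $M_S^2-4M_h^2+M_k^2$. We use $1/x+1/y\ge4/(x+y)$ and eliminate the couplings by Eq.~(\ref{widths}), obtaining
\begin{equation}\label{epsbound}
\epsilon\ge\frac{8\lambda_{\phi h}\,\mu}{M_S^2-4M_h^2+M_k^2}\sqrt{\frac{b_2b_3\Phi_3}{\pi}} .
\end{equation}
With $s_-=4M_h^2$ and $s_+=(M_S-M_k)^2$, the phase space is
\begin{eqnarray}\label{Phi}
\Phi_3&=&\frac1{128\pi^3M_S^2}\int_{s_-}^{s_+}ds\,\sqrt{(s-s_-)(s_+-s)}\,\sqrt{\frac{(M_S+M_k)^2}{s}-1}\nonumber\\
&\ge&\frac{(s_+-s_-)^2\sqrt{M_SM_k}}{512\pi^2M_S^2(M_S-M_k)},
\end{eqnarray}
where the last square root was replaced by its minimum, at $s=s_+$. The bound~(\ref{epsbound}) does not depend on $\Gamma_S$. Thus $S$ can be made long-lived at no cost in $\epsilon$.

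The decays should occur as late as the sphalerons allow. These freeze out at $T_*=131.7$~GeV~\cite{sph}. With $H=1.66g_*^{1/2}T^2/M_{Planck}$, $g_*=107$ and $M_{Planck}=1.22\times10^{19}$~GeV, the corresponding time is $t_*=1/(2H)=2.05\times10^{13}~{\rm GeV}^{-1}$. We fix
\begin{equation}
\Gamma_S=1/t_* .
\end{equation}

The abundance of $S$ is set much earlier by $SS\leftrightarrow\phi\phi^\dagger$, for which $\sigma|{\bf v}|=\lambda_{\phi S}^2/(16\pi E_1E_2)$. Let $x=M_S/T$, and let $Y$ denote a density divided by the entropy density. Before the decays,
\begin{equation}\label{BES}
\frac{dY_S}{dx}=-\frac{\Lambda}{x^2}\,\frac{K_1^2(x)}{K_2^2(x)}\left(Y_S^2-Y_{eq}^2\right),\qquad
\Lambda=\sqrt{\frac{\pi g_*}{45}}\,\frac{\lambda_{\phi S}^2M_{Planck}}{16\pi M_S},
\end{equation}
where $Y_{eq}=45x^2K_2(x)/(4\pi^4g_*)$ and $K_n$ are modified Bessel functions. We take $\Lambda=2\times10^4$, which means $\lambda_{\phi S}\simeq(2\mbox{--}3)\times10^{-5}$ for the masses used below. The annihilation rate at $x=1$ is then about $5H$, so $S$ thermalizes if the universe was hotter than a few times $M_S$. Afterwards $Y_S\ge Y_{eq}$, because $Y_{eq}$ decreases.

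Dropping $Y_{eq}$ and using $K_1<K_2$ gives $d(1/Y_S)/dx\le\Lambda/x^2$. The same inequality holds for $Y_Se^{\Gamma_St}$ when the decays are included. Integration from $x=4$ yields
\begin{equation}\label{YS}
Y_Se^{\Gamma_St}\ge\left[\frac1{Y_{eq}(4)}+\frac\Lambda4\right]^{-1}=1.2\times10^{-4}\equiv Y_0 .
\end{equation}
In the other direction, for $x>6$ the excess $y=Y_S-Y_{eq}(6)$ obeys $dy/dx\le-0.63\Lambda y^2/x^2$ while it is positive. Hence $Y_S<6\times10^{-4}$ for $x\ge60$, and the universe stays radiation dominated. The decays raise the entropy by the fraction $\sqrt\pi M_SY_S/(2T_*)$. This is at most about 6\% for $M_S=15$~TeV and 15\% for $M_S=36$~TeV.

For $T\ll M_S$ the inverse decays are negligible, and the asymmetry satisfies
\begin{equation}\label{BEL}
\frac{dY_{B-L}}{dt}=\epsilon\,\Gamma_SY_S-\Gamma_WY_{B-L},\qquad\Gamma_W=\frac{4R}{\chi T}.
\end{equation}
Here $R$ is the equilibrium rate per volume of reactions that change $B-L$ by two units in a given direction, and $\chi$ is the susceptibility of $B-L$. For a hypercharge-neutral plasma of massless SM fields,
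$$\chi=\frac{T^2}{6}\left(13-\frac{8^2}{11}\right)=\frac{79}{66}\,T^2 .$$
We use $\chi\ge T^2$, which leaves room for the mass effects at $T_*$.

A single equation suffices because the lepton flavors are in equilibrium near $T_*$. The exchange of $h$ changes them at rates of order $|f_{ab}f_{ac}|^2T^5/M_h^4\gtrsim10^{-9}$~GeV, far above $\Gamma_W$ and $H$, and all SM Yukawa interactions are also in equilibrium. Any asymmetry made at $T\gtrsim M_h$ is erased by the fast $f$, $g$ and $\mu$ interactions.

It remains to bound $R$. This is essential for a light $k$, which is still present at $T_*$. We write the first term of Eq.~(\ref{LY}) as $hJ$. Integrating out $h$ gives the operator
\begin{equation}
{\cal O}=\frac{\mu}{M_h^4}\,k^\dagger J^{\dagger2},\qquad R=\int d^4x\,\langle{\cal O}^\dagger(x){\cal O}(0)\rangle .
\end{equation}
This rate contains the decay of $k$ into four leptons and all crossed reactions. Through the full $k$ propagator, it also contains the six-lepton reactions.

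A flavor rotation brings $J$ to the form $2f_0(\nu_1e_2-e_1\nu_2)$. Let $P(x)$ be the thermal two-point function of a bilinear $\psi\psi'$ of distinct massless Weyl fields. The Fierz identity $(\psi\psi')^2=-\frac12(\psi\psi)(\psi'\psi')$ shows that the two-point function of $(\psi\psi')^2$ is $P^2$. Hence
\begin{equation}
G\equiv\langle JJ^\dagger\rangle=8f_0^2P,\qquad\langle J^2J^{\dagger2}\rangle=16f_0^4(1+1+4)P^2=\tfrac32G^2 .
\end{equation}

Next we shift the time contour in $R$ by $-i/(2T)$. This multiplies the Fourier transform of each correlator by $e^{-q_0/2T}$. We call the shifted correlators of $J$ and $k$ respectively $G_s$ and $D_s$. Their Fourier transforms are non-negative and even, so $G_s(x)$ is real and $|D_s(x)|\le D_s(0)\equiv\Delta$. Parseval's identity then gives
\begin{equation}\label{Parseval}
R=\frac{3\mu^2}{2M_h^8}\int d^4x\,D_s(x)\,G_s(x)^2\le\frac{3\mu^2\Delta}{2M_h^8}\int\frac{d^4q}{(2\pi)^4}\,G_s(q)^2 .
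\end{equation}
Dropping Pauli blocking and replacing Fermi distributions by Boltzmann factors can only increase $G_s(q)$. Therefore
\begin{equation}\label{Gs}
G_s(q)\le2\gamma_h|q^2|\times
\begin{cases}
e^{-|q_0|/2T},&q^2>0,\\
(2T/|{\bf q}|)\,e^{-|{\bf q}|/2T},&q^2<0.
\end{cases}
\end{equation}
The first line describes pair creation and annihilation, normalized by the vacuum relation $G(M_h^2)=2M_h\Gamma_h$. The second describes absorption by a thermal lepton. There the two-body energy integral, of length $|{\bf q}|$, is replaced by $2\int dE\,e^{-E/T}$ over $E>(|{\bf q}|-q_0)/2$, since either lepton can be the incoming one. Integrating over the two regions, we find
\begin{equation}\label{G2}
\int\frac{d^4q}{(2\pi)^4}\,G_s^2\le\frac{4\gamma_h^2}{(2\pi)^4}(3072\pi+2048\pi)\,T^8=\frac{1280}{\pi^3}\gamma_h^2T^8 .
\end{equation}

To bound $\Delta$, we write $D_s(q)=\rho(q)/[2\sinh(q_0/2T)]$. The spectral function of $k$ obeys $q_0\rho\ge0$ and $\int dq_0\,q_0\rho/(2\pi)=1$. We split the integral of $D_s(q)$ at $q^2=m^2$, with $m=0.9M_k$.

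The weight $1/[q_0\sinh(q_0/2T)]$ decreases with $|q_0|$. By the sum rule, the region $q^2>m^2$ therefore contributes no more than a free particle of mass $m$. For $q^2<m^2$ only dilepton states contribute. There $D_s(q)$ is bounded by the right side of Eq.~(\ref{Gs}), with $\gamma_h\to\gamma_k$, divided by $(M_k^2-m^2)^2$. Up to relative terms of order $e^{-m/T}$, the two regions give
\begin{equation}\label{Delta}
\Delta\le\frac{mT}{\pi^2}K_1\!\left(\frac m{2T}\right)+\frac{2048\,\gamma_kT^6}{\pi^3(M_k^2-m^2)^2}.
\end{equation}
Combining Eqs.~(\ref{BEL}), (\ref{Parseval}) and (\ref{G2}), we arrive at
\begin{equation}\label{GW}
\Gamma_W\le\frac{7680}{\pi^3}\,\frac{\mu^2\gamma_h^2T^5\Delta}{M_h^8}.
\end{equation}
Reactions with a real $h$ add at most about $2n_h\Gamma_h$ to $R$, where $n_h$ is the equilibrium density of $h^+$. For $M_h\ge6$~TeV and $T\le140$~GeV, this changes $\Gamma_W$ by less than $10^{-14}$~GeV. The washout by the Weinberg operator is smaller still.

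The bound~(\ref{GW}) grows with $T$. We evaluate it at $T_1=140$~GeV and call its product with $t_*$ the washout parameter $W$. The source in Eq.~(\ref{BEL}) is positive, so we may keep only the decays between $T_1$ and $T_*$. They occupy the fraction $d=1-T_*^2/T_1^2=0.115$ of the time $t_*$, during which $Y_S\ge Y_0/e$. The sphalerons convert $B-L$ into $B$ with a factor between $12/37$ and $28/79$~\cite{conv}. Thus, before the entropy release,
\begin{equation}\label{YB}
Y_B\ge\frac{12}{37}\,\epsilon\,Y_0\,\frac{1-e^{-Wd}}{e\,W}.
\end{equation}

Table~\ref{T2} evaluates these formulas at one point for each hierarchy. We take $\mu=M_h$, $\lambda_{\phi h}=1$, $\lambda_{hk}=1.1$ and $b_2=b_3=1/2$. The couplings $g_{ab}$ are bounded by Eqs.~(\ref{fit}) and (\ref{Mbound}). The strongest flavor constraints come from~\cite{ZBfit,HG}
\begin{equation}
{\rm Br}(\mu\to e\gamma)=\frac{\alpha}{48\pi}\frac{f_0^4|u_eu_\mu|^2}{G_F^2M_h^4},\qquad
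{\rm Br}(\tau\to3\mu)=\frac{0.174}{4}\,\frac{|g_{\mu\mu}g_{\mu\tau}|^2}{G_F^2M_k^4},
\end{equation}
where $|u_\mu|^2\le0.325$ for the NH and $|u_\mu|^2\le0.587$ for the IH.

\begin{table}[htb]
\caption{Two parameter points. The bounds hold for all Dirac and Majorana phases and for the stated range of $\theta_{23}$. The last row includes the entropy release.}\label{T2}
\begin{tabular}{|l|c|c|}
\hline
 & NH & IH\\
\hline
$M_k,\ M_h,\ M_S$ (TeV) & $1.2,\ 6,\ 15$ & $3.6,\ 12,\ 36$\\
$f_0$ & $0.18$ & $0.85$\\
$|u_e|^2$ & $0.675$ & $0.022$\\
$\tilde I$ & $0.903$ & $0.848$\\
$\zeta|f_{\mu\tau}|^2m_\mu^2$ (meV) & $77.6$ & $26.5$\\
$|g_{\mu\mu}|,\ |g_{\mu\tau}|$ & $\le0.413,\ \le0.023$ & $\le1.21,\ \le0.068$\\
${\rm Br}(\mu\to e\gamma)$ & $\le6.4\times10^{-14}$ & $\le1.2\times10^{-13}$\\
${\rm Br}(\tau\to3\mu)$ & $\le1.4\times10^{-8}$ & $\le1.3\times10^{-8}$\\
\hline
$\gamma_h$ & $5.16\times10^{-3}$ & $0.115$\\
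$\gamma_k$ & $\le6.9\times10^{-3}$ & $\le0.059$\\
$\Phi_3/M_h^2$ & $\ge1.6\times10^{-5}$ & $\ge8.3\times10^{-5}$\\
$\epsilon$ & $\ge3.9\times10^{-3}$ & $\ge4.0\times10^{-3}$\\
$\Delta/T^2$ at $T_1$ & $\le0.014$ & $\le3\times10^{-4}$\\
$W$ & $\le43$ & $\le8$\\
$Y_B$ & $\ge1.2\times10^{-9}$ & $\ge3.7\times10^{-9}$\\
\hline
\end{tabular}
\end{table}

Both points respect the limits ${\rm Br}(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{MEG} and ${\rm Br}(\tau\to3\mu)<1.9\times10^{-8}$~\cite{tau}. The decay $\mu\to3e$ has no tree amplitude, because $g_{ea}=0$. The $h$ box gives it a branching ratio of at most $f_0^8|u_eu_\mu|^2/(64\pi^4G_F^2M_h^4)\lesssim2\times10^{-13}$, below the limit of $10^{-12}$. The remaining constraints collected in Ref.~\cite{HG} are much weaker at these points.

The last row of Table~\ref{T2} exceeds the observed $Y_B=8.7\times10^{-11}$~\cite{Planck} by more than a factor of 13 for the NH and 40 for the IH. At fixed $\Gamma_S$, the asymmetry is proportional to $\sqrt{b_2b_3}$. The observed value is therefore reached by lowering $b_3$ to about $10^{-3}$ or less. For the NH this corresponds to $A_\phi/M_S\simeq10^{-8}$ and $|\xi|\lesssim3\times10^{-8}$.

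We have not calculated the higher-order corrections. They are controlled by the gauge and scalar loop factors, $\gamma_{h,k}$, the ratio $q^2/M_h^2$ in the $h$ propagators, and the share of $S$ in the energy density. We estimate them at tens of percent. Given the margin, they would shift the required $b_3$ without removing the solution.

At the NH point, $k^{\pm\pm}$ decays almost entirely to $\mu^\pm\mu^\pm$. Its mass is 300~GeV above the ATLAS limit of 0.9~TeV, which assumes equal branching ratios~\cite{ATLAS}. Four-muon events at the high-luminosity LHC are the natural test. The singlet itself is beyond the reach of the LHC, and we do not attain the value $M_S\sim1$~TeV quoted in Ref.~\cite{CGZ}.

That model, however, also has a threshold. Its $Z_2$-odd doubly charged scalar $P_3$ carries a number that only the small coupling to the singlet violates. At leading order in that coupling, $CPT$ and unitarity make the total decay rates into the $P_3^{++}$ and $P_3^{--}$ sectors equal. In the range $M_S<M_{P_3}+2M_h$ adopted there, each sector contains only the dilepton channel when the width of $h$ is neglected. The asymmetry then vanishes. A nonzero result at that order needs $M_S>M_{P_3}+2M_h$. A 1~TeV singlet thus implies $M_h<0.5$~TeV, and the washout by $hh\leftrightarrow\ell\ell$ would have to be included.

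As in Ref.~\cite{CGZ}, dark matter can be added through a second real singlet $S_0$. Let it be stabilized by its own parity and coupled negligibly to the plasma. A term $SS_0^2$ produces it in $S\to S_0S_0$ with branching ratio $b_0$. The observed density requires $2b_0Y_SM_{S_0}=0.44$~eV, where $Y_S$ is the abundance before the decays. For $M_{S_0}=10$~GeV this gives $b_0\sim10^{-7}$, too small to affect the leptogenesis. The $S_0$ particles become non-relativistic long before nucleosynthesis.

In conclusion, one real scalar suffices to extend the ZB model to a theory of both neutrino masses and the baryon asymmetry. The two extra doubly charged scalars, the $Z_2$ symmetry and the stable charged particle of the earlier construction are all unnecessary. The $CP$ asymmetry is given by Eq.~(\ref{eps}), and the washout is bounded by Eq.~(\ref{GW}). The observed asymmetry is obtained for both hierarchies and any leptonic phases. For the normal hierarchy, the doubly charged scalar of the ZB model can be as light as 1.2~TeV.

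\end{document}
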